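\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb}

\def\bS{\mathbb S}\def\bB{\mathbb B}\def\bP{\mathbb P}\def\bA{\mathbb A}
\def\bG{\mathbb G}\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bF{\mathbb F}
\def\cS{\mathcal S}\def\cB{\mathcal B}\def\cT{\mathcal T}\def\cF{\mathcal F}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cA{\mathcal A}
\def\oX{\overline{X}}\def\tX{\tilde{X}}\def\oM{\overline{M}}
\def\fp{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\dlog}{dlog}

\newtheoremstyle{res}{}{}{\itshape}{}{\scshape}{.}{ }{}
\newtheoremstyle{par}{}{}{}{}{\scshape}{.}{ }{}
\swapnumbers
\theoremstyle{res}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{par}
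\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Review}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title{Limits of Hyperplane Arrangements, One Apartment at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

\begin{Review}
Fix an algebraically closed field $k$ and integers $n>r\ge2$, and put
$N=\{1,\dots,n\}$. Write $X(r,n)$ for the moduli space of $n$ ordered
hyperplanes in general position in $\bP^{r-1}$. Kapranov \cite{Kap}
constructed a compactification $\oX(r,n)$, which for $r=2$ is $\oM_{0,n}$.
Keel and Tevelev \cite{KT} asked how much of the geometry of $\oM_{0,n}$
survives for larger $r$. Their main theorem, \eqref{main} below, computes the
limit of any one-parameter family from the Tits building. They also showed
that the boundary is usually not log canonical, \eqref{notlc}. We give short
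self-contained proofs of both results.
\end{Review}

\begin{Review}\label{family}\textsc{Kapranov's family.}
The equations of $n$ hyperplanes form the columns of an $r\times n$ matrix,
whose row space is a point of the Grassmannian $G=G(r,n)$. This identifies
$X(r,n)$ with the space of orbits of $H=\bG_m^n$ on the locus where all
Pl\"ucker coordinates $p_I$ are non-zero. The orbit closures are points of the
Hilbert scheme of $G$, and $\oX(r,n)$ is the closure of this set of points.
(It is also the Chow quotient, \cite[1.5.2]{Kap}.) So there is a flat family
$\cT\subset\oX(r,n)\times G$ extending the family of orbit closures.

Let $e_1,\dots,e_n$ be the standard basis of $k^n$ and $e=\sum e_i$. Let
$G_v\subset G$ consist of the planes containing a vector $v$; thus
$G_e=G(r-1,n-1)$. The family of \emph{visible contours} and its boundary
$\cB=\sum\cB_i$ are the scheme-theoretic intersections
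$$
\cS=\cT\cap G_e,\qquad \cB_i=\cS\cap G_{e_i},
$$
see \cite[\S\S4--5]{HKT}. We use nothing about these spaces beyond their
definitions.
\end{Review}

\begin{Review}\textsc{Lattices.}
Let $R=k[[z]]$, $K=k((z))$ and $V_K=K^r$. A one-parameter family of
arrangements is a set $\cF=\{f_1,\dots,f_n\}\subset V_K$ with every $r$-element
subset a basis. It defines an $R$-point of $\oX(r,n)$, and a subscript $R$
denotes pullback along this point.

A \emph{lattice} is a free $R$-submodule $M\subset V_K$ of rank $r$, and $[M]$
is its class up to scaling by $K^*$. The \emph{membrane} $[\cF]$ consists of
the classes of lattices generated by scalar multiples of elements of $\cF$.
A class $[M]$ is \emph{stable} if some $r+1$ of the $f_i$, suitably scaled,
lie in $M$ and are in general position in $M/zM$. The stable classes form a
subset $\Stab\subset[\cF]$. Given a set $Y$ of classes, call $M$ a
\emph{$Y$-lattice} if $[M]\in Y$. The set $Y$ is \emph{convex} if a sum of two
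$Y$-lattices is always a $Y$-lattice.

Put $\cP(M)=\Proj\Sym M$. Its generic fibre is $\cP=\Proj\Sym V_K$, whose
function field we call $L$. For finite $Y$, the \emph{Deligne scheme} (or join)
$\bS_Y$ is the closure of the diagonal $\cP$ in $\prod_{[M]\in Y}\cP(M)$.
Let $S_Y$ be its special fibre, $\bB_i$ the closure of the hyperplane $f_i=0$
of $\cP$, and $\bB=\sum\bB_i$. The sheaf of relative log differentials
$\Omega^1(\log\bB)\subset\Omega^1_{L/K}$ is generated by the regular forms
and by $\dlog\varphi$, for local functions $\varphi$ invertible off $S_Y+\bB$.
\end{Review}

\begin{Theorem}[{\cite[1.9]{KT}}]\label{main}
Let $Y$ be finite and convex, with $\Stab\subset Y\subset[\cF]$.
\begin{enumerate}
\item $\bS_Y$ and the $\bB_i$ are regular, and $S_Y+\bB$ is a reduced divisor
with simple normal crossings.
\item $\Omega^1(\log\bB)$ is a vector bundle, generated by its global sections
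$\dlog(f_i/f_j)$.
\item The resulting map $\pi:\bS_Y\to\Spec R\times G(r-1,n-1)$ has image
$\cS_R$, which is normal. Both $\bS_Y\to\cS_R$ and $\bB_i\to\cB_{i,R}$ are
birational.
\item $K_{\cS_R}+\cB_R$ is the Pl\"ucker polarisation, and its pullback is
$K_{\bS_Y}+\bB$. So $K_{\bS_Y}+\bB$ is globally generated and big over $R$,
and $\pi$ is the crepant map onto the relative minimal model
$$
\cS_R=\Proj\bigoplus_{q\ge0}H^0\bigl(\bS_Y,\,q(K_{\bS_Y}+\bB)\bigr).
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}
The condition $Y\subset[\cF]$ is missing from the wording of \cite[1.9]{KT},
but it is assumed in the proof there, and it is necessary. Indeed, let
$[M]\in Y\setminus[\cF]$. The proper birational map $\bS_Y\to\cP(M)$ is an
isomorphism over the generic point of the special fibre. The primitive
multiples of the $f_i$ in $M$ span a proper subspace of $M/zM$, so the forms
$\dlog(f_i/f_j)$ do not generate at that point.
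\end{Remark}

Let $\tX(r,n)$ be the normalisation of $\oX(r,n)$, and $B$ its reduced boundary
divisor.

\begin{Theorem}[{\cite[1.13]{KT}}]\label{notlc}
The pair $(\tX(r,n),B)$ is not log canonical if $r=3$ and $n\ge9$, if $r=4$
and $n\ge8$, or if $r=3$, $n\ge7$ and $k$ has characteristic $2$.
\end{Theorem}

\begin{Review}\textsc{The method.}
Given a point of $\bS_Y$, take a valuation centred there and a basis from
$\cF$ of maximal weight for that valuation. By Cramer's rule, the lattices that
matter at the point are all diagonal in this basis, that is, they lie in its
apartment \eqref{apartment}. This gives coordinates which are monomials in $z$
and the $f_i$ \eqref{chart}, and parts (1) and (2) of \eqref{main} can be read
off from them. Parts (3) and (4) follow by writing an orbit closure in the
standard affine charts of $G$. The same charts prove \eqref{notlc} in
\S\ref{sing}, which is otherwise independent.
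\end{Review}

\begin{Review}\textsc{Earlier work.}
Semistability of $\bS_Y$ is due to Mustafin \cite{Mus} and, for the present
notion of convexity, to Faltings \cite{Fal}; see also \cite{CHSW}. The chain of
lattices in \eqref{chain} is Faltings' simplex of maximal lattices, and the
shape of the chart \eqref{chart} comes from these papers. Keel and Tevelev
start from Faltings' theorem and his functor of points. They identify
intersections of the $\bB_i$ with Deligne schemes of lower rank. They obtain
global generation by enlarging $Y$ and then making a ramified base change, and
they take normality from Lafforgue's theory \cite{Laf}. None of these steps is
needed here, because the basis defining the chart is taken from $\cF$.

The lattices \eqref{stable} appear in \cite{KT}. Bases of maximal weight are
a standard tool for valuated matroids \cite{DW}; for their relation to
membranes see \cite{JSY}. Lemma~\ref{normal} is the classical integrality
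argument for transportation problems, and \eqref{slice} is an affine version of
Lafforgue's transversality theorem. Together they replace the treatment of
$\cS$ in \cite{HKT}, which uses multigraded Hilbert schemes and White's
normality theorem. Tropical methods \cite{Tev,HK} give normal crossing models
by another route, starting from a suitable subdivision of the tropical variety.

For \eqref{notlc}, the idea of finding too many boundary divisors through a
point is that of \cite[\S3]{KT}, and so essentially are the configurations.
There the work lies in showing that the point is on the main component of
Lafforgue's space and that the divisors are Cartier. We instead exhibit a smooth
open subset of $\tX(r,n)$. Other explicit open subsets of $\tX(3,n)$ are studied
in \cite{ST}.
\end{Review}

\section{The Membrane}

Throughout \S\S2--4, $Y$ is as in \eqref{main}. Dividing by a fixed non-zero
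linear form, we regard $V_K$ as a subspace of $L$.

\begin{Review}\textsc{Stable lattices.}
For an $r$-subset $I\subset N$, let $p_I=\det(f_i)_{i\in I}$. For $j\notin I$,
Cramer's rule gives
\begin{equation}\label{cramer}
f_j=\sum_{i\in I}c_{ij}f_i,\qquad c_{ij}=\pm\,p_{I-i+j}/p_I\in K^*.
\end{equation}
The lattice
\begin{equation}\label{stable}
\Lambda_j=\sum_{i\in I}R\,c_{ij}f_i
\end{equation}
is stable, since $f_j$ is the sum of the displayed basis vectors. Hence it is a
$Y$-lattice.
\end{Review}

\begin{Review}\textsc{Maximal lattices.}
Let $w$ be a real valuation of $L$ extending the valuation $\ord$ of $K$. For a
lattice $M$, let $w(M)$ be the minimum of $w$ on $M$; it is attained on any
basis. For $a\in\bR$ put
$$
M(a)=\text{the sum of all $Y$-lattices $M$ with $w(M)\ge a$.}
$$
Each of the finitely many classes has a largest representative with $w\ge a$,
so this is a finite sum. By convexity $M(a)$ is a $Y$-lattice. Clearly
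$w(M(a))\ge a$ and $M(a+1)=zM(a)$.
\end{Review}

\begin{Lemma}\label{apartment}
Choose $I$ to maximise $\sum_{i\in I}w(f_i)-\ord p_I$. Then
$w(f_j)=w(\Lambda_j)$ for all $j\notin I$, and every $M(a)$ has a basis of
multiples of the $f_i$, $i\in I$.
\end{Lemma}

\begin{proof}
Comparing $I$ with $I-i+j$ and using \eqref{cramer}, we get
$w(c_{ij}f_i)\ge w(f_j)$. As $f_j\in\Lambda_j$, the first claim follows.

Since $Y\subset[\cF]$, the lattice $M(a)$ is generated by vectors $cf_j$ with
$c\in K^*$, $j\in N$. For such a generator with $j\notin I$ we have
$w(c\Lambda_j)=w(cf_j)\ge a$, so $c\Lambda_j\subset M(a)$. We may therefore
replace $cf_j$ by the vectors $cc_{ij}f_i$, $i\in I$.
\end{proof}

\section{Deligne Schemes and Global Generation}

\begin{Review}\label{chain}\textsc{Coordinates at a point.}
Let $x\in S_Y$, and let $\cO\subset L$ be the local ring of $\bS_Y$ at $x$. By
the definition of the join, there are elements $g_M\in M$, compatible with
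scaling, such that $\cO$ is a localisation of $R\bigl[M/g_M:[M]\in Y\bigr]$.

A Noetherian local domain that is not a field is dominated by a discrete
valuation ring of its fraction field \cite[7.1.7]{EGA}. Let $w$ be such a
valuation for $\cO$, scaled so that $w(z)=1$. It extends $\ord$, and an element
of $\cO$ is a unit exactly when its value is $0$. So $w(g_M)=w(M)$, and for any
$Y$-lattice $M$:
\begin{equation}\label{unit}
\text{if $g\in M$ and $w(g)=w(M)$, then $g/g_M\in\cO^*$ and $M/g\subset\cO$.}
\end{equation}

The values of $w$ on $Y$-lattices form finitely many cosets of $\bZ$. Let
$a_0<a_1<\dots<a_m=a_0+1$ be consecutive values, and put $M_s=M(a_s)$. Then
$w(M_s)=a_s$ and
$$
M_0\supset M_1\supset\dots\supset M_m=zM_0 .
$$
Every $Y$-lattice can be scaled to have value $a_s$ for some $s<m$, and it is
then contained in $M_s$.

Take $I$ as in \eqref{apartment}, and let $v_i\in K^*f_i$, $i\in I$, be a basis
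of $M_0$. Let $s(i)<m$ be the largest $s$ with $v_i\in M_s$. By
\eqref{apartment}, $M_s$ has the basis
\begin{equation}\label{basis}
\{v_i: s(i)\ge s\}\cup\{zv_i: s(i)<s\}.
\end{equation}
For $s<m$, the members with $s(i)\neq s$ lie in $M_{s+1}$ and so have value
greater than $a_s$. Hence some $v_i$ with $s(i)=s$ has value $a_s$. Call it
$g_s$, and put $g_m=zg_0$. Let $J\subset I$ index the $r-m$ remaining $v_i$.
Define
$$
t_s=g_{s+1}/g_s\quad(0\le s<m),\qquad u_i=v_i/g_{s(i)}\quad(i\in J).
$$
These lie in $\cO$ by \eqref{unit}. Their product relation is
$t_0\cdots t_{m-1}=z$. Up to powers of $z$, the $r-1$ functions
$t_1,\dots,t_{m-1},u_i$ generate the same multiplicative group as the ratios
$v_i/v_{i'}$. So they are algebraically independent over $K$, and the subring
$A=R[t,u]\subset\cO$ has the presentation
$$
A=R[t_0,\dots,t_{m-1},\,u_i\ (i\in J)]\big/(t_0\cdots t_{m-1}-z).
$$
\end{Review}

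\begin{Proposition}\label{chart}
A neighbourhood of $x$ in $\bS_Y$ is an open subset of $\Spec A$. On a small
enough one, $\bB_j$ is defined by $u_j=0$ if $j\in J$, and is empty otherwise.
\end{Proposition}

\begin{proof}
Let $\fp\subset A$ be the prime below the maximal ideal of $\cO$. Each vector
of \eqref{basis}, divided by $g_s$, is a monomial in $t$ and $u$. So
$M_s/g_s\subset A$. Let $M$ be a $Y$-lattice, scaled so that $w(M)=a_s$. Then
$M/g_s\subset A$, and $g_M/g_s\notin\fp$ because its value is $0$. Hence
$M/g_M\subset A_\fp$. Thus $A_\fp$ contains a ring of which $\cO$ is a
localisation, and $\cO$ dominates $A_\fp$, so $\cO=A_\fp$. Both schemes are of
finite type over $R$, and the first claim follows.

The generic fibre of $\Spec A$ is $\{g_0\cdots g_{m-1}\ne0\}\subset\cP$, on
which the $j$th hyperplane is defined by $f_j/g_s=0$, for any $s$. If $j\in J$
this is the equation $u_j=0$, and $A/(u_j)$ is flat over $R$, so it also defines
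the closure. If $j\in I\setminus J$, then $f_j$ is a multiple of some $g_s$, and
the hyperplane misses $\Spec A$. Finally let $j\notin I$, and choose $c\in K^*$
with $w(c\Lambda_j)=a_s$ for some $s$. Then $cf_j\in M_s$, and $w(cf_j)=a_s$ by
\eqref{apartment}. So $cf_j/g_s$ is a unit at $x$, and $x\notin\bB_j$.
\end{proof}

\begin{proof}[Proof of \eqref{main}, parts (1) and (2)]
Since $\bS_Y$ is proper over $R$, every point specialises to a point of $S_Y$.
So the neighbourhoods in \eqref{chart} cover $\bS_Y$. Each is an open subset of
the standard semistable scheme $\Spec A$, in which $S_Y+\bB$ is the divisor
$\prod t_s\prod u_i=0$. This proves (1).

On this chart $\Omega^1(\log\bB)$ is generated by the $\dlog t_s$ and
$\dlog u_i$, with the single relation $\sum\dlog t_s=0$. Equivalently, it is
free on the forms $\dlog(f_i/f_{i_0})$, $i\in I\setminus\{i_0\}$, for any
$i_0\in I$. All the $f_i/f_j$ are invertible off $S_Y+\bB$, so all the
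$\dlog(f_i/f_j)$ are global sections. This proves (2).
\end{proof}

Adjunction for the hypersurface $t_0\cdots t_{m-1}=z$ shows that
$\omega_{\bS_Y/R}$ is generated on the chart by
$\dlog t_1\wedge\dots\wedge\dlog t_{m-1}\wedge\bigwedge du_i$. So, as usual,
$\det\Omega^1(\log\bB)=\cO(K_{\bS_Y}+\bB)$.

\section{The Limit Variety}

\begin{Review}\label{orbit}\textsc{Orbit closures.}
Let $I$ now be any $r$-subset of $N$. The open set $G_I=\{p_I\neq0\}$ is the
affine space of matrices $(a_{ij})$, $i\in I$, $j\notin I$, a matrix
corresponding to the plane $y_j=\sum_i a_{ij}y_i$. The point $W$ defined by
$\cF$ has coordinates $c_{ij}$, and for $h\in H$ the point $h^{-1}W$ has
coordinates $c_{ij}h_i/h_j$. Being flat over $R$, the scheme $\cT_R$ is the
closure of the orbit of $W$. Thus $\cT_R\cap G_I=\Spec D$, where
$$
D=R[\,c_{ij}h_i/h_j\,]\subset K[h_1^{\pm1},\dots,h_n^{\pm1}].
$$
A monomial $\prod(c_{ij}h_i/h_j)^{x_{ij}}$ is given by a matrix $x$ of
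non-negative integers. Its multidegree in $h$ records exactly the row and column
sums of $x$.
\end{Review}

\begin{Lemma}\label{normal}
$D$ is normal.
\end{Lemma}

\begin{proof}
$D$ is spanned over $R$ by the $z^bh^\mu$ with $(b,\mu)$ in the semigroup
generated by $(1,0)$ and the $(\ord c_{ij},\,e_i-e_j)$. We claim that this
semigroup contains every integral point $(b,\mu)$ of the cone it spans. Such a
point comes from a real matrix $x\ge0$ with integral row and column sums and
with $\sum x_{ij}\ord c_{ij}\le b$. A row or column containing one non-integral
entry contains two. So if there are any, they contain a cycle in the bipartite
graph of rows and columns. Add and subtract $\epsilon$ alternately along the
cycle, with the sign chosen so that $\sum x_{ij}\ord c_{ij}$ does not increase,
until one more entry becomes an integer. Repeating this makes $x$ integral and
proves the claim.

The cone is defined by inequalities $\alpha b+\langle\beta,\mu\rangle\ge0$ with
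$\alpha\ge0$. Each gives a valuation
$\sum c_\mu h^\mu\mapsto\min(\alpha\ord c_\mu+\langle\beta,\mu\rangle)$ on the
Laurent polynomial ring. By the claim, $D$ is the subring on which all these
valuations are non-negative, so it is integrally closed.
\end{proof}

\begin{proof}[Proof of \eqref{main}, parts (3) and (4)]
Put $\sigma_j=\sum_i a_{ij}$. Then $\cS_I:=\cS_R\cap G_I$ is defined in
$\Spec D$ by the equations $\sigma_j=1$, $j\notin I$. The torus
$H'=\bG_m^{N\setminus I}$ acts on $\Spec D$ by scaling the columns. The action
gives an isomorphism
\begin{equation}\label{slice}
\cS_I\times H'\ \simeq\ \{\textstyle\prod\sigma_j\ne0\}\subset\Spec D,
\end{equation}
whose inverse divides each column by its sum. So $\cS_I$ is integral and normal,
and its coordinate ring is the subring of $D[1/\prod\sigma_j]$ generated over
$R$ by the functions
$$
a_{ij}/\sigma_j=c_{ij}h_i\Big/\sum_{l\in I}c_{lj}h_l .
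$$
Substituting $f_i$ for $h_i$, $i\in I$, identifies this ring with
$R[\,c_{ij}f_i/f_j\,]\subset L$. In particular the generic fibre of $\cS_I$ is
the open subset of $\cP$ where $f_j\neq0$ for all $j\notin I$.

The map $\pi$ is dual to the surjection sending $(\lambda_i)$, with
$\sum\lambda_i=0$, to $\sum\lambda_i\dlog f_i$. So it sends the generic point of
$\cP$ to the plane cut out by the linear relations among the $\dlog f_i$ on the
affine cone. These are
$$
\dlog f_j=\sum_{i\in I}(c_{ij}f_i/f_j)\dlog f_i .
$$
Thus $\pi^*a_{ij}=c_{ij}f_i/f_j$, which is the identification just made. Hence
$\pi$ maps $\bS_Y$ birationally to $\cS_R$, and its image is dense in every
chart. Being proper, $\pi$ is onto.

The locus $G_{e_i}$ misses $G_I$ if $i\notin I$. If $i\in I$, it is defined by
the vanishing of the $i$th row. This row generates the ideal of $D$ spanned by
the monomials of positive degree in $h_i$. The quotient is isomorphic to the
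degree zero subring, so it is flat over $R$. The ideal is $H'$-invariant, so by
\eqref{slice} $\cB_{i,R}$ is flat over $R$ too. It is therefore the closure of
its generic fibre, which is the hyperplane $f_i=0$. So $\pi$ maps $\bB_i$
birationally onto $\cB_{i,R}$. This proves (3).

The Pl\"ucker bundle pulls back to $\det\Omega^1(\log\bB)$. As $\pi$ is
birational, $K_{\bS_Y}+\bB=\pi^*E$ for a Cartier divisor $E$ on $\cS_R$ in the
Pl\"ucker class. Pushing forward to the normal scheme $\cS_R$ gives
$E=K_{\cS_R}+\cB_R$. The rest of (4) follows, since $E$ is very ample over $R$
and $\pi_*\cO_{\bS_Y}=\cO_{\cS_R}$.
\end{proof}

\section{Singularities of $(\tX(r,n),B)$}\label{sing}

\begin{Review}\textsc{Sparse configurations.}
Let $r\ge3$ and $n\ge r+2$. Let $C$ be a configuration of $n$ vectors in $k^r$,
and $\cA$ the set of its dependent $r$-subsets. Assume that $C$ is
\emph{sparse}: distinct members of $\cA$ share at most $r-2$ elements. For any
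$r$-subset $I$, call the position $(i,j)$ \emph{marked} if $I-i+j\in\cA$. Then
each row and each column has at most one marked position.

Fix $I_0\notin\cA$. In the chart $G_{I_0}$, the non-zero entries of $C$ are the
unmarked ones, and they form a connected bipartite graph on $N$. Choose a
spanning tree, and use $H$ to make the $n-1$ entries on it equal to $1$. Let $U$
be the space of matrices with $1$'s on the tree and with $p_I\ne0$ for all
$I\notin\cA$. It is smooth and affine of dimension $d=(r-1)(n-r-1)$. The action
identifies $(H/\bG_m)\times U$ with the open subset of $G$ where $p_I\neq0$ for
all $I\notin\cA$. So $X(r,n)\subset U$, and the complement is the union of the
$|\cA|$ distinct prime divisors $p_I=0$, $I\in\cA$. All of them pass through $C$.
\end{Review}

\begin{Proposition}\label{open}
The inclusion $X(r,n)\subset\tX(r,n)$ extends to an open immersion
$U\subset\tX(r,n)$.
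\end{Proposition}

\begin{proof}
Let $\cT_U\subset U\times G$ be the closure of the family of orbits over
$X(r,n)$. We first show that it is flat over $U$. As in \eqref{orbit}, its
coordinate ring in a chart $G_I$ is $k[U][\,c_{ij}h_i/h_j\,]$, where
$c_{ij}=\pm p_{I-i+j}/p_I$. Each graded piece is generated over $k[U]$ by the
products $\prod c_{ij}^{x_{ij}}$, with $x$ running over the non-negative integer
matrices with given row sums $\rho_i$ and column sums $\kappa_j$. Let
$\nu=\sum\rho_i$. Up to units and the common factor $p_I^{-\nu}$, these products
are
$$
\prod_{(i,j)\ \mathrm{marked}}p_{I-i+j}^{\,x_{ij}} .
$$
Choose $x$ to minimise the sum of the marked entries, and let $(i,j)$ be marked
with $x_{ij}>0$. Then $x_{i'j'}=0$ whenever $i'\ne i$ and $j'\ne j$. Otherwise
we could subtract $1$ at $(i,j)$ and $(i',j')$, and add $1$ at the unmarked
positions $(i,j')$ and $(i',j)$. So $x_{ij}=\rho_i+\kappa_j-\nu$, which is a
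lower bound for this entry in any matrix with the given sums. Thus $x$ minimises
every marked entry at once, and its product divides all the others. Each
non-zero graded piece is therefore free of rank one, and $\cT_U$ is flat.

We obtain a morphism $U\to\oX(r,n)$. The fibre of $\cT_U$ over $W\in U$ is
$H$-invariant, has dimension $n-1$, and contains $W$. The orbit of $W$ also has
dimension $n-1$, so its closure is one of the finitely many components of the
fibre. Distinct points of $U$ have distinct orbits, so the morphism is
quasi-finite. It is birational, and it lifts to $\tX(r,n)$ because $U$ is
normal. By Zariski's main theorem the lift is an open immersion.
\end{proof}

\begin{proof}[Proof of \eqref{notlc}]
Suppose that $|\cA|>d$. By \eqref{open}, $C$ is a smooth point of $\tX(r,n)$ at
which $B$ has multiplicity at least $|\cA|$. Blowing it up gives a divisor of
discrepancy at most $d-1-|\cA|<-1$, so the pair is not log canonical.

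The same then holds for all larger $n$. Indeed, any $r-1$ vectors of a sparse
configuration are independent, so adding a general vector does not change $\cA$.
Extend the tree by one edge to the new column. The new $U$ is then open in
$U\times\bA^{r-1}$, with boundary pulled back from $U$.

It remains to give three sparse configurations with $|\cA|>d$.

For $(r,n)=(3,9)$ we have $d=10$. Take the nine flexes of a smooth plane cubic,
or, in characteristic $3$, the nine points of $\bF_3^2$. They lie in threes on
$12$ lines.

For $(r,n)=(3,7)$ in characteristic $2$ we have $d=6$. Take the seven points of
$\bP^2(\bF_2)$, which lie in threes on $7$ lines.

For $(r,n)=(4,8)$ we have $d=9$. Take the vertices $(a,b,c)\in\{0,1\}^3$ of the
cube in $\bA^3\subset\bP^3$. No line contains three of them and no plane contains
five, so the configuration is sparse. The planes $a=0$, $a=1$, $a=b$, $a+b=1$,
and those obtained by permuting coordinates, give $12$ coplanar quadruples.
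\end{proof}

\end{document}
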